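\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\esp}{{\mathbb E}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\dif}{{\rm d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\proof}{{\em Proof.}}
\newcommand{\cqfd}{\hfill$\Box$}

\begin{document}
\title{On the Universality of Partial Sums in\\ Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the question of which limit theorems can hold in a given dynamical system. We prove that, for convergence in distribution, the answer is the same in all aperiodic systems. Given such a system, an arbitrary stationary process $Y$ and an arbitrary sequence $b_n\to\infty$, there is a function $f$ whose first $n$ partial sums can be coupled with those of $Y$ within distance $b_n$, with probability tending to one. If $Y$ is ergodic, $f$ can have the law of $Y_0$; it is then an indicator function when $Y$ takes the values $0$ and $1$. In particular, every c\`adl\`ag self-similar process with stationary increments is a scaling limit in every aperiodic system. We also prove that the almost sure version of the theorem is false in every system and for every sequence $b_n=o(n)$.
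\end{abstract}

\section{Introduction}

Burton and Denker \cite{BD} proved that every aperiodic dynamical system, an irrational rotation for instance, carries a function satisfying the central limit theorem. Since then, limit theorems have been carried over to arbitrary systems one at a time, each by a construction of its own. Lacey \cite{Lac} obtained a class of self-similar limits having a spectral representation, and Voln\'y \cite{V99} obtained the invariance principle. Thouvenot and Weiss \cite{TW} showed that any law on $\R$ is a limit of normalized sums, even for a two-valued function, and Aaronson and Weiss \cite{AW} treated positive functions. Kosloff and Voln\'y obtained a local limit theorem \cite{KV1}, stable limit laws \cite{KV2}, the $\alpha$-stable L\'evy motions which are symmetric or have $\alpha<1$ \cite{KV3}, and strong invariance principles \cite{KV4}; see \cite{CKS} for non-ergodic systems. Functions with such properties are exceptional. For a generic function (Voln\'y \cite{V90}), and for a generic indicator function in an ergodic system (Durieu and Voln\'y \cite{DV}), the laws of the normalized sums are dense among all laws.

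Behind these results lies a general question. Aaronson and Weiss \cite[\S0]{AW} ask which processes are limits of partial sum processes of ergodic sequences. Kosloff and Voln\'y \cite{KV3} ask which of them can be obtained in a prescribed system, and their results leave open the skewed stable motions with $1\le\alpha<2$.

In the present paper we answer these questions by a transfer theorem. Every aperiodic system reproduces in distribution the partial sums of \emph{every} stationary process, up to an error which grows as slowly as we wish. No independence, mixing or moment condition is needed. We then show that convergence in distribution, or in probability, is as far as such a principle can go: no system reproduces all ergodic processes almost surely, at any fixed sublinear rate.

\section{Results}

By a dynamical system $(\Omega,\A,\mu,T)$ we mean an invertible measure preserving transformation of a non-atomic Lebesgue probability space. It is aperiodic if its periodic points form a null set. For a function $f$ on $\Omega$ and a sequence $u=(u_t)$ we write
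$$
S_n(f)=\sum_{t=0}^{n-1}f\circ T^t,\qquad S_n(u)=\sum_{t=0}^{n-1}u_t.
$$
Functions on $\Omega$ are also regarded as random variables on $\Omega\times[0,1]$, which carries the product $\pr$ of $\mu$ and the Lebesgue measure. A \emph{copy} of a process $Y$ is a process on $\Omega\times[0,1]$ with the same law as $Y$ (only the coordinates $t\ge0$ matter in the statements). Every coupling of $\mu$ with the law of $Y$ is realized by a copy.

\begin{theorem}\label{T1}
Let $(\Omega,\A,\mu,T)$ be an aperiodic dynamical system, let $Y=(Y_t)_{t\in\Z}$ be a strictly stationary process with values in a separable Banach space $E$, and let $(b_n)$ be a positive sequence tending to infinity.

There exist a measurable function $f:\Omega\to E$ and copies $Y^{(n)}$ of $Y$ such that
\begin{equation}\label{main}
\pr\Big(\max_{m\le n}\big\|S_m(f)-S_m(Y^{(n)})\big\|>b_n\Big)\;\xrightarrow[\;n\to\infty\;]{}\;0.
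\end{equation}
If $Y$ is ergodic, we can require at the same time the following.
\begin{enumerate}[{\rm (i)}]
\item The function $f$ has the same law as $Y_0$.
\item If $Y_0$ is bounded, the copy $Y^{(n)}$ does not depend on $n$.
\item If $T$ is ergodic, $f$ is as close in measure as we wish to any given function $g:\Omega\to E$ having the law of $Y_0$.
\end{enumerate}
\end{theorem}

In the three corollaries below, the system is an arbitrary aperiodic one.

\begin{corollary}\label{C1}
Let $Y$ be a real stationary process and let $0<a_n\to\infty$. There exists $f:\Omega\to\R$, having the law of $Y_0$ if $Y$ is ergodic, with the following property. For any c\`adl\`ag centering functions $c_n$ and along any subsequence, if one of the processes
$$
\Big(\frac{S_{\lfloor nt\rfloor}(f)-c_n(t)}{a_n}\Big)_{t\ge0},\qquad
\Big(\frac{S_{\lfloor nt\rfloor}(Y)-c_n(t)}{a_n}\Big)_{t\ge0}
$$
converges in distribution, then the other converges to the same limit. This holds at a fixed time, for finite-dimensional distributions, and in the Skorokhod topologies $J_1$ and $M_1$.
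\end{corollary}

\begin{corollary}\label{C2}
Let $X=(X_t)_{t\ge0}$ be a real c\`adl\`ag process with stationary increments which is self-similar of index $H>0$. There exists $f:\Omega\to\R$ such that
$$
\big(n^{-H}S_{\lfloor nt\rfloor}(f)\big)_{t\ge0}\;\xrightarrow[\;n\to\infty\;]{\mathcal D}\;X
$$
in the topology $J_1$.
\end{corollary}

Conversely, a limit of $a_n^{-1}S_{\lfloor nt\rfloor}(f)$ with $a_n\to\infty$ and non-degenerate marginals has stationary increments, and it is self-similar by Lamperti's theorem \cite{Lam}. So Corollary \ref{C2} describes all such limits. It covers every strictly stable L\'evy motion. The other stable motions are obtained, with the usual centering, by applying Corollary \ref{C1} to their increments.

The study of indicator functions in \cite{DV} was motivated by empirical processes. These are covered by the vector-valued case.

\begin{corollary}\label{C3}
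There exists $f:\Omega\to[0,1]$, uniformly distributed, such that
$$
\Big(\frac1{\sqrt n}\,S_n\big(\ind_{\{f\le s\}}-s\big)\Big)_{0\le s\le1}
$$
converges in distribution in $D[0,1]$ to the Brownian bridge.
\end{corollary}

Let us spell out Theorem \ref{T1} for sets. Assume that $T$ is ergodic and that $Y$ is an ergodic $\{0,1\}$-valued process with mean $p$. Among the sets of measure $p$, those $A$ for which
$$
\frac1{b_n}\max_{m\le n}\big|S_m(\ind_A)-S_m(Y')\big|\longrightarrow0\quad\mbox{in probability}
$$
for some copy $Y'$ of $Y$ are dense for the pseudo-metric $\mu(A\triangle B)$. To see this, apply the theorem to $\sqrt{b_n}$. Our second result shows that this convergence cannot be made almost sure, even if $b_n$ is nearly linear and $\ind_A$ is replaced by an arbitrary function.

\begin{theorem}\label{T2}
Let $(\Omega,\A,\mu,T)$ be any dynamical system and let $(b_n)$ be a positive sequence with $b_n/n\to0$.

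There exists an ergodic $\{0,1\}$-valued stationary process $Y$ such that, for every measurable $f:\Omega\to\R$ and every copy $Y'$ of $Y$,
$$
\limsup_{n\to\infty}\frac{|S_n(f)-S_n(Y')|}{b_n}=\infty\quad\mbox{almost surely.}
$$
\end{theorem}

For ergodic $T$, an almost sure error $o(n)$ is always available from Birkhoff's theorem, so Theorem \ref{T2} is sharp.

The condition $b_n\to\infty$ in Theorem \ref{T1} cannot be dropped either. Let $T$ be an irrational rotation and $Y_t=\xi_{t+1}-\xi_t$, with $\xi_t$ independent standard normal variables. If (\ref{main}) held with $b_n$ constant, the sums $S_n(f)$ would be tight, so $f$ would be a measurable coboundary (Schmidt \cite{Sch}). Then $S_n(f)$ would tend to $0$ in measure along a rigidity sequence of $T$. This contradicts (\ref{main}), since $S_n(Y)$ is normal with variance $2$ for all $n$.

Notice finally that Theorem \ref{T1} gives no information on moments of $S_n(f)$ or on local limit theorems, and that Theorem \ref{T2} does not exclude almost sure results for particular processes, such as those of \cite{V99,KV4}.

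\section{Some preliminary results}\label{Sprel}

In this section and the next, $T$, $Y$ and $(b_n)$ are as in Theorem \ref{T1}. We treat two cases in parallel: the \emph{general case}, where we only aim at (\ref{main}), and the \emph{ergodic case}, where $Y$ is ergodic and we also want (i)--(iii).

The function $f$ will be a limit of functions $f_j$. At stage $j$ we write fresh samples of $Y$ along high towers, and we modify $f_{j-1}$ slightly so that its sums over blocks of some length $\ell$ become those of the samples. Both operations have precedents. The copying of a process on towers is classical and is the basis of \cite{KV1}. Sums over blocks are corrected in \cite[Lemma 3.6]{DV}, and corrections carried by a sparse set of levels are used in \cite{AW}.

The difficulty is that such a modification spoils the law of $S_n$ for a range of intermediate values of $n$. Our remedy is to draw $\ell$ at random among many widely separated scales. For a given $n$, every scale but one is either so short that its effect is less than $b_n$, or so long that an orbit of length $n$ hardly sees the modification. The remaining scale is unlikely to be drawn.

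\medskip

We use two known facts. The first is a standard form of Rokhlin's lemma (take a set $F$ which is maximal, modulo null sets, among those for which $F,\dots,T^{H-1}F$ are disjoint).

\begin{lemma}\label{Ltower}
For every integer $H\ge1$ there is a set $F\in\A$, met by almost every orbit, whose first return time $h$ satisfies $H\le h\le2H$. In particular $\mu(F)\le1/H$.
\end{lemma}

The segments $(x,Tx,\dots,T^{h(x)-1}x)$, $x\in F$, are called \emph{columns}. They partition $\Omega$ up to a null set.

The second fact is a theorem of Thorisson \cite{Tho}: if the laws of two random sequences agree on the sets invariant under the shift $\sigma$, then a suitable random shift of the first has the law of the second. We need the following particular case.

\begin{lemma}\label{Lshift}
Let $Y$ be ergodic and let $W\subset E^\Z$ be a Borel set with $\pr(Y\in W)>0$. There is a random integer $\tau_W$, defined jointly with $Y$, such that $\sigma^{\tau_W}Y$ has the conditional law of $Y$ given $Y\in W$.
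\end{lemma}

We now choose the scales. These are integers $n_i,\ell_i$, numbers $R_i$ and partitions $\cP_i$, and we write
$$
\delta_i=\frac{2^{-i}}{n_i},\qquad C_i=2\ell_iR_i.
$$
Start with $\ell_0=R_0=n_1=1$. Given $n_i$, take a finite Borel partition $\cP_i$ of $E$ with one cell $P_i^0$ such that $\pr(Y_0\in P_i^0)\le\delta_i$, all other cells having diameter at most $\delta_i$. For a word $u\in E^\ell$ set
$$
e_i(u)=\sum_{P\in\cP_i}\Big|\frac{\#\{t:u_t\in P\}}{\ell}-\pr(Y_0\in P)\Big|\le2.
$$
An \emph{$i$-cylinder} is a subset of $E^\Z$ defined by prescribing the cells of $\cP_i$ which contain the coordinates $0,\dots,n_i-1$. Next choose $\ell_i\ge\ell_{i-1}/\delta_i$ and $R_i\ge R_{i-1}$, subject to the following conditions.

\medskip

$\bullet$ In the general case, $R_i$ is so large that
\begin{equation}\label{Rgen}
\pr(\|Y_0\|+1+C_{i-1}>R_i)\le\delta_i/\ell_i.
\end{equation}

$\bullet$ In the ergodic case, $R_i$ bounds the norm on $E\smallsetminus P_i^0$, and also bounds $\|Y_0\|$ if $Y_0$ is bounded. Moreover $\ell_i$ is so large that
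\begin{equation}\label{lerg}
\esp\,e_i(Y_0,\dots,Y_{\ell_i-1})\le\delta_i\quad\mbox{and}\quad\pr(|\tau_W|>\ell_i)\le\delta_i
\end{equation}
for each of the finitely many $i$-cylinders $W$ of positive probability. By the ergodic theorem, every large enough $\ell_i$ will do.

\medskip

Finally, choose $n_{i+1}$ such that
\begin{equation}\label{nnext}
n_{i+1}\ge\ell_i/\delta_i\quad\mbox{and}\quad b_n\ge3C_i+3\ \mbox{ for all }n\ge n_{i+1}.
\end{equation}
The sequences $n_i$, $\ell_i$ and $C_i$ are increasing, and
\begin{equation}\label{tail}
n\sum_{i>k}\delta_i\le2^{-k}\quad\mbox{whenever }n\le n_{k+1}.
\end{equation}

The next lemma produces a word which has the sum of a new word $z$ and looks like an old word $u$.

\begin{lemma}\label{Lblock}
Let $i\ge1$ and $\ell=\ell_i$. To all words $u,z\in E^\ell$ one can associate a word $w=\Phi_i(u,z)\in E^\ell$ such that
\begin{equation}\label{block}
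S_\ell(w)=S_\ell(z)\quad\mbox{and}\quad\Big\|\sum_{s\le t<s'}(w_t-z_t)\Big\|\le C_i\ \mbox{ for }0\le s<s'\le\ell,
\end{equation}
and such that the proportion $\rho_i(u,z)$ of indices $t$ with $\|w_t-u_t\|>\delta_i$ is bounded as follows.
\begin{enumerate}[{\rm (a)}]
\item In the general case, $\rho_i(u,z)\le\delta_i$ if all letters of $u$ and $z$ have norm at most $R_i$.
\item In the ergodic case, $\rho_i(u,z)\le2\delta_i+e_i(u)+3e_i(z)$. Moreover $w$ is a permutation of $z$.
\end{enumerate}
\end{lemma}

\proof

(a) If some letter has norm greater than $R_i$, take $w=z$. Otherwise set $w_t=u_t$ for $t<\ell-1$ and define $w_{\ell-1}$ by $S_\ell(w)=S_\ell(z)$. Then $\rho_i\le1/\ell\le\delta_i$. A sum in (\ref{block}) with $s'<\ell$ has at most $\ell$ terms, each of norm at most $2R_i$. A sum with $s'=\ell$ is the opposite of the sum over $0\le t<s$, so it obeys the same bound.

\medskip

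(b) Let $a$ be the number of letters of $z$ which lie in $P_i^0$. These letters are left in place. For a cell $P\ne P_i^0$, let $u_P$ and $z_P$ be the numbers of letters of $u$ and $z$ in $P$, and let $a_P$ be the number of the $a$ occupied positions at which $u_t\in P$. Move $\min(z_P,u_P-a_P)$ of the letters of $z$ lying in $P$ to free positions at which $u_t\in P$. Having done this for each $P\neq P_i^0$, put the remaining letters in the remaining positions.

We have $\|w_t-z_t\|\le2R_i$ for all $t$, which gives (\ref{block}). Since $\sum_Pa_P\le a\le\ell(\delta_i+e_i(z))$,
$$
\ell\rho_i(u,z)\le a+\sum_{P\ne P_i^0}\big(|z_P-u_P|+a_P\big)\le\ell\big(2\delta_i+e_i(u)+3e_i(z)\big).
$$
\cqfd

\medskip

We come to the construction. For $j\ge1$ set
$$
J_j=\{2^j,\dots,2^{j+1}-1\},\qquad N_j=n_{2^{j+2}},\qquad H_j=2^jN_j.
$$
The scales with index in $J_j$ are those available at stage $j$. By (\ref{nnext}),
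\begin{equation}\label{height}
\ell_i/H_j\le\delta_i\quad\mbox{for }i\in J_j\cup J_{j+1}.
\end{equation}
Let $q_j:E\to E$ map each atom of $\cP_1\vee\dots\vee\cP_{2^{j+2}}$ to one of its points, chosen so that $\|q_j(y)\|\le\|y\|+1$ for all $y$. Then $q_j(Y_0)\to Y_0$ in probability. Let $F_j$ be given by Lemma \ref{Ltower} with $H=H_j$.

We define by induction three finite-valued functions $z_j$, $I_j$ and $f_j$ on $\Omega$. Partition $F_j$ according to the height $h$ of the column and to the values taken along the column by $z_s$, $I_s$, $f_s$ and $\ind_{F_s}$, for all $s<j$. This partition is finite. Let $D$ be one of its atoms of positive measure, equipped with the normalized measure. Since $\mu$ is non-atomic, there are random variables $\zeta$, $I$, $O$ on $D$ such that
\begin{itemize}
\item $\zeta$ has the law of $(q_j(Y_t))_{0\le t<h}$ and is independent of $(I,O)$;
\item $I$ is uniform on $J_j$ and, given $I$, $O$ is uniform on $\{0,\dots,\ell_I-1\}$.
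\end{itemize}
For $x\in D$ and $0\le t<h$ set
$$
z_j(T^tx)=\zeta_t(x),\qquad I_j(T^tx)=I(x).
$$
By stationarity, $z_j$ has the law of $q_j(Y_0)$. If $I(x)=i$, the \emph{blocks} of the column of $x$ are the segments $(T^tx,\dots,T^{t+\ell_i-1}x)$ with $0\le t\le h-\ell_i$ and $t\equiv O(x)$ modulo $\ell_i$.

Set $f_1=z_1$. For $j\ge2$, the word read by $f_j$ along a block of length $\ell_i$ is defined to be $\Phi_i(u,z)$, where $u$ and $z$ are the words read there by $f_{j-1}$ and $z_j$. Outside the blocks, set $f_j=z_j$.

\begin{proposition}\label{Pstage}
Let $j\ge2$.
\begin{enumerate}[{\rm (a)}]
\item If $x,\dots,T^{m-1}x$ lie in one column of $F_j$, then $\|S_m(f_j-z_j)(x)\|\le2C_{I_j(x)}$.
\item In the ergodic case, $f_j$ has the law of $q_j(Y_0)$.
\item For $i\in J_j$, the set $\Delta_i=\{I_j=i,\ \|f_j-f_{j-1}\|>\delta_i\}$ satisfies $\mu(\Delta_i)\le20\delta_i$.
\end{enumerate}
\end{proposition}

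\proof

By (\ref{block}), only the blocks which are cut by the two ends of the segment contribute to $S_m(f_j-z_j)(x)$. This gives (a). In the ergodic case $f_j$ is a permutation of $z_j$ along each column, which gives (b).

For (c), write $\ell=\ell_i$, and let $u(x)$ and $z(x)$ be the words read by $f_{j-1}$ and $z_j$ along $x,\dots,T^{\ell-1}x$. Consider a level $T^tD$ with $0\le t\le h-\ell$. On this level $u$ is constant. The event that $I_j=i$ and a block starts at this level is independent of $z$ and has conditional probability at most $1/\ell$. On that event, the block contains $\ell\rho_i(u,z)$ points of $\Delta_i$. Furthermore, a column with $I_j=i$ has fewer than $2\ell$ points outside its blocks. Summing over the levels and using (\ref{height}), we get
\begin{equation}\label{Dbound}
\mu(\Delta_i)\le2\delta_i+\int\rho_i(u(x),z(x))\,\dif\mu(x).
\end{equation}
Note that all the scales used at stage $j-1$ have index at most $i-1$.

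\medskip

In the general case, (\ref{block}) gives $\|f_{j-1}-z_{j-1}\|\le C_{i-1}$. By (\ref{Rgen}), each of the $2\ell$ letters of $u$ and $z$ has norm greater than $R_i$ with probability at most $\delta_i/\ell$. By Lemma \ref{Lblock} (a), the integral in (\ref{Dbound}) is at most $3\delta_i$.

\medskip

In the ergodic case, recall that $q_j$ preserves the cells of $\cP_i$. So on each level $T^tD$ with $t\le h-\ell$, the mean of $e_i(z)$ is at most $\delta_i$, by (\ref{lerg}). The other levels have total measure at most $\ell/H_j\le\delta_i$. Hence $\int e_i(z)\,\dif\mu\le3\delta_i$. The same argument, applied to $F_{j-1}$, gives $\int e_i(z')\,\dif\mu\le3\delta_i$, where $z'(x)$ is the word of length $\ell$ read by $z_{j-1}$.

The word $u(x)$ is obtained from $z'(x)$ by a permutation and a change of at most $2\ell_{i-1}$ letters. Therefore
$$
e_i(u)\le e_i(z')+4\ell_{i-1}/\ell\le e_i(z')+4\delta_i.
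$$
By Lemma \ref{Lblock} (b), the integral in (\ref{Dbound}) is at most $(2+7+9)\delta_i$.
\cqfd

\medskip

Let $G_j$ be the set of $x$ such that $x,\dots,T^{N_j-1}x$ lie in one column of $F_j$. Then
$$
\mu(\Omega\smallsetminus G_j)\le N_j/H_j=2^{-j}.
$$
We split the second coordinate of $\Omega\times[0,1]$ into countably many independent uniform variables. Each random drawing below uses a new one.

\begin{lemma}\label{Lindep}
There exist copies $Z^j$ of $Y$ and variables $I'_j$ uniform on $J_j$, $j\ge1$, all mutually independent, such that on $G_j$
$$
I'_j=I_j\quad\mbox{and}\quad q_j(Z^j_t)=z_j\circ T^t\ \mbox{ for }0\le t<N_j.
$$
\end{lemma}

\proof

Let $V_j=(I_j,z_j,\dots,z_j\circ T^{N_j-1})$, and let $\mathcal F_j$ be the $\sigma$-algebra generated by the $V_s$, $s<j$, and the $G_s$, $s\le j$. The set $G_j$ is the union of the levels $T^tD$ of stage $j$ with $t\le h-N_j$. Since $N_s\le N_j$ for $s<j$, each such level lies in one atom of $\mathcal F_j$. On it, $V_j$ has the law of $(I,q_j(Y_0),\dots,q_j(Y_{N_j-1}))$, where $I$ is uniform on $J_j$ and independent of $Y$. So this is also the conditional law of $V_j$ given $\mathcal F_j$, on $G_j$.

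For $x\in G_j$, set $I'_j=I_j(x)$ and draw $Z^j$ from the law of $Y$ conditioned on $q_j(Y_t)=z_j(T^tx)$, $0\le t<N_j$. For $x\notin G_j$, draw $(I'_j,Z^j)$ from the law of $(I,Y)$. Given $\mathcal F_j$ and the uniform variables used earlier, the pair $(I'_j,Z^j)$ has the law of $(I,Y)$. These data determine the earlier pairs, and the independence follows.
\cqfd

\section{Proof of Theorem \ref{T1} and of its corollaries}

By Proposition \ref{Pstage} (c) and the Borel--Cantelli lemma, for almost every $x$ we have $\|f_j(x)-f_{j-1}(x)\|\le\delta_{I_j(x)}$ for all large $j$. Since $\sum\delta_i<\infty$, the limit
$$
f=\lim_{j\to\infty}f_j
$$
exists almost everywhere. In the ergodic case it has the law of $Y_0$, by Proposition \ref{Pstage} (b). This is (i).

\medskip

{\em Proof of (\ref{main}).}
For $n$ large, define $k$ and $j$ by $n_k\le n<n_{k+1}$ and $k\in J_j$. Both tend to infinity with $n$, and $n<N_{j-1}$. Set
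$$
r=\left\{\begin{array}{ll}j&\mbox{if }I'_j\le k,\\ j-1&\mbox{if }I'_j>k,\end{array}\right.
\qquad\quad Y^{(n)}=Z^r.
$$
Since $r$ is independent of $(Z^{j-1},Z^j)$, the process $Y^{(n)}$ is a copy of $Y$. Let $\Gamma_n$ be the event on which
\begin{itemize}
\item $x\in G_{j-1}\cap G_j$ and $I'_j\ne k$;
\item $T^tx\notin\Delta_i$ for all $0\le t<n$ and all $i>k$;
\item $Y^{(n)}_t\notin P^0_{k+1}$ for all $0\le t<n$.
\end{itemize}
We have $\pr(I'_j=k)=2^{-j}$. By Proposition \ref{Pstage} (c) and (\ref{tail}),
$$
1-\pr(\Gamma_n)\le4\cdot2^{-j}+21\cdot2^{-k}\longrightarrow0.
$$
Assume that $\Gamma_n$ holds and let $m\le n$. We compare successively $f$, $f_r$, $z_r$ and $Z^r$.

For $s>r$ and $0\le t<n$ we have $I_s(T^tx)>k$. This is clear if $s>j$. If $s=j$, then $r=j-1$, and $I_j(T^tx)=I'_j>k$ because $x\in G_j$. Hence $\|f(T^tx)-f_r(T^tx)\|\le\sum_{i>k}\delta_i$, and by (\ref{tail}),
$$
\|S_m(f)-S_m(f_r)\|\le1.
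$$
Next, $I_r(x)=I'_r<k$ and $x\in G_r$. By Proposition \ref{Pstage} (a),
$$
\|S_m(f_r)-S_m(z_r)\|\le2C_{k-1}.
$$
Finally, $k+1\le2^{r+2}$, so $q_r$ preserves the cells of $\cP_{k+1}$. Thus $\|z_r(T^tx)-Z^r_t\|\le\delta_{k+1}$ for $0\le t<n$, and
$$
\|S_m(z_r)-S_m(Z^r)\|\le1.
$$
Altogether, on $\Gamma_n$,
\begin{equation}\label{total}
\max_{m\le n}\|S_m(f)-S_m(Z^r)\|\le2C_{k-1}+2.
\end{equation}
Since $n\ge n_k$, this is less than $b_n$ by (\ref{nnext}).

\medskip

{\em Proof of (ii).}
We merge the $Z^j$ into a single copy of $Y$. Set $X^1=Z^1$. Suppose that $X^{j-1}$ is a copy of $Y$ built from the pairs $(I'_s,Z^s)$, $s<j$, and from auxiliary drawings. Let $i=I'_j$, and let $W$ be the $i$-cylinder containing $X^{j-1}$. Draw $\tau_j$ from the conditional law of $\tau_W$ given $Y=Z^j$, and set
$$
X^j=\sigma^{\tau_j}Z^j.
$$
The variables $X^{j-1}$, $I'_j$ and $Z^j$ are independent. By Lemma \ref{Lshift}, given $X^{j-1}$ and $I'_j$, the process $X^j$ has the law of $Y$ conditioned on $Y\in W$. Averaging over $W$, we see that $X^j$ is a copy of $Y$. It lies in the same $i$-cylinder as $X^{j-1}$.

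For $i\in J_j$, let $\Lambda_i$ be the event that $I'_j=i$ and that either $|\tau_j|>\ell_i$, or $X^{j-1}_t\in P^0_i$ for some $0\le t<n_i$. By (\ref{lerg}),
$$
\pr(\Lambda_i)\le\delta_i+n_i\delta_i\le2^{1-i}.
$$
If $I'_j=i$ and $\Lambda_i$ does not occur, then, because $\|Y_0\|\le R_i$,
\begin{equation}\label{merge}
\max_{0\le t<n_i}\|X^j_t-X^{j-1}_t\|\le\delta_i,\qquad
\sup_m\|S_m(X^j)-S_m(Z^j)\|\le2\ell_iR_i=C_i.
\end{equation}
By the Borel--Cantelli lemma, $Y'_t=\lim_jX^j_t$ exists almost surely for every $t\ge0$, and $Y'$ is a copy of $Y$.

Let $n,k,j,r$ be as above. Assume that $\Gamma_n$ holds and that no $\Lambda_i$ with $i\ge2^{j-1}$ occurs; the probability of this tends to one. We have $I'_s>k$ for all $s>r$, and $I'_r<k$. By (\ref{merge}) and (\ref{tail}), for $m\le n$,
$$
\|S_m(Y')-S_m(X^r)\|\le1,\qquad\|S_m(X^r)-S_m(Z^r)\|\le C_{k-1}.
$$
With (\ref{total}) and (\ref{nnext}), we get $\max_{m\le n}\|S_m(f)-S_m(Y')\|\le3C_{k-1}+3\le b_n$.

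\medskip

{\em Proof of (iii).}
Since $T$ is ergodic and $g$ has the law of $Y_0$, we can add to (\ref{lerg}) the condition
$$
\int e_i(g,g\circ T,\dots,g\circ T^{\ell_i-1})\,\dif\mu\le\delta_i.
$$
Having fixed the scales, start from $f_{j_0}=q_{j_0}\circ g$ and carry out the construction for $j>j_0$ only. At stage $j_0+1$, the added condition supplies the bound on $\int e_i(u)\,\dif\mu$ needed in Proposition \ref{Pstage} (c). The other arguments are unchanged, with $X^{j_0+1}=Z^{j_0+1}$ in the proof of (ii). Let $\varepsilon=\sum_{i\ge2^{j_0+1}}\delta_i$. Then $\|f-q_{j_0}\circ g\|\le\varepsilon$ outside a set of measure at most $20\varepsilon$. As $j_0\to\infty$, we have $\varepsilon\to0$ and $q_{j_0}\circ g\to g$ in measure.
\cqfd

\bigskip

{\em Proof of Corollary \ref{C1}.}

Apply Theorem \ref{T1} with $b_n=\inf\{\sqrt{a_m}:m\ge\sqrt n\}$, and use the copy $Y^{(n^2)}$. With probability tending to one, the two processes differ by at most $a_n^{-1/2}$ on $0\le t\le n$. Convergence in distribution, in each of the senses considered, is not affected by a perturbation which tends to $0$ locally uniformly in probability.
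\cqfd

\medskip

{\em Proof of Corollary \ref{C2}.}

The sequence $Y_t=X_{t+1}-X_t$, $t\ge0$, extends to a stationary sequence indexed by $\Z$. By self-similarity, $X_0=0$ and $(n^{-H}S_{\lfloor nt\rfloor}(Y))_{t\ge0}$ has the law of $(X_{\lfloor nt\rfloor/n})_{t\ge0}$. The latter converges almost surely to $X$ in the topology $J_1$. We conclude by Corollary \ref{C1}.
\cqfd

\medskip

{\em Proof of Corollary \ref{C3}.}

The map $\varphi(u)=\ind_{[u,1]}$ is a homeomorphism from $[0,1]$ onto a compact subset of $E=L^4[0,1]$. Apply Theorem \ref{T1}, with (i) and (ii), to the image under $\varphi$ of an independent uniform sequence, and to $b_n=\log(n+1)$. We get a uniformly distributed $f$ and independent uniform variables $U_t$ on $\Omega\times[0,1]$ such that
$$
D_n(s)=\sum_{t<n}\big(\ind_{\{f\circ T^t\le s\}}-\ind_{\{U_t\le s\}}\big)
$$
satisfies $\|D_n\|_4\le b_n$ with probability tending to one. We regard $D_n$ as a function on $\R$; it vanishes outside $[0,1]$.

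A given interval of length $2/n$ contains $m$ or more of $U_0,\dots,U_{n-1}$ with probability at most $2^m/m!$. Hence, with probability tending to one, no interval of length $1/n$ contains more than $b_n$ of them. In that case $D_n\ge D_n(s)-b_n$ on $[s,s+1/n]$ and $D_n\le D_n(s)+b_n$ on $[s-1/n,s]$, for every $s$. It follows that
$$
\sup_s|D_n(s)|\le b_n+n^{1/4}\|D_n\|_4.
$$
So $n^{-1/2}\sup_s|D_n(s)|\to0$ in probability, and the result follows from Donsker's theorem for $(U_t)$.
\cqfd

\section{Proof of Theorem \ref{T2}}

We construct processes $Y^\theta$, $\theta\in\{0,1\}^\N$, and show that all but countably many of them have the required property. They are built from the patterns introduced by Feldman \cite{Fel} in his example of a transformation which is not loosely Bernoulli. Uncountable families of such examples appear in Ornstein, Rudolph and Weiss \cite{ORW}. Here we arrange that the patterns of every level can be read from the partial sums, in spite of an error $O(b_n)$.

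Replacing $b_n$ by $\max(1,b_1,\dots,b_n)$, we may assume that $(b_n)$ is non-decreasing and $b_n\ge1$. Set $p_k=2^k$, $\gamma_0=1$ and $\gamma_k=\gamma_{k-1}/(20p_k)$, so that
\begin{equation}\label{gam}
\sum_{i>k}\gamma_ip_i\le\gamma_k/10\quad\mbox{for all }k\ge0.
\end{equation}
Let $M_0=1$. For $k\ge1$ set
$$
L_k=2^k\lambda_k,\qquad M_k=L_k\,p_k^{\,2p_{k+1}},
$$
where $\lambda_k$ is a multiple of $M_{k-1}$ so large that
\begin{equation}\label{lam}
\gamma_k\lambda_k\ge2M_{k-1}+10k\,b_{2M_k}.
\end{equation}
This is possible because $M_k/\lambda_k$ depends only on $k$, and $b_n=o(n)$.

Let $\omega=(\omega_k)$ be a point of the odometer $\varprojlim\Z/M_k\Z$. If $d$ divides $M_k$, a \emph{$d$-interval} is an interval of integers $[t,t+d)$ with $\omega_k+t\equiv0$ modulo $d$. Let $K_\theta$ be the set of pairs $\kappa=(\omega,v)$, where $v=(v_k(t))_{k\ge1,t\in\Z}$ and $v_k(t)\in\{0,\dots,p_k-1\}$, such that each $v_k$ is constant on the $L_k$-intervals and
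\begin{equation}\label{pattern}
v_k(t)\equiv\Big\lfloor\frac{\omega_k+t}{L_k\,p_k^{\,e}}\Big\rfloor\pmod{p_k},\qquad\mbox{where }e=\theta_kp_{k+1}+v_{k+1}(t).
\end{equation}
This makes sense because $L_kp_k^{e+1}$ divides $M_k$. In words, $v_k$ runs cyclically through its values, at a speed which is dictated by $\theta_k$ and $v_{k+1}$.

The set $K_\theta$ is compact and invariant under $\sigma(\omega,v)=(\omega+1,v(\cdot+1))$. It is not empty: take $v_k=0$ for $k>m$, define $v_m,\dots,v_1$ by (\ref{pattern}), and pass to a limit point as $m\to\infty$. The function
$$
g(\kappa)=\sum_{k\ge1}\gamma_kv_k(0)
$$
is continuous, with values in $[0,1)$. Its partial sums will be taken with respect to $\sigma$.

Choose any ergodic invariant probability for the homeomorphism $(\kappa,s)\mapsto(\sigma\kappa,s+g(\kappa))$ of $K_\theta\times\R/\Z$. Identifying $\R/\Z$ with $[0,1)$, let $Y^\theta$ be the process generated by the function $\lfloor s+g(\kappa)\rfloor$. It is ergodic and $\{0,1\}$-valued, and $S_n(Y^\theta)=\lfloor s+S_n(g)\rfloor$. Thus
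\begin{equation}\label{round}
|S_n(Y^\theta)-S_n(g)|\le1\quad\mbox{for all }n.
\end{equation}
Let $K_\theta(r)$ be the compact set of $\kappa\in K_\theta$ such that $v_k$ is constant on $[0,\lambda_k)$ for all $k\ge r$. Since $\omega_k$ is uniformly distributed, the condition at level $k$ fails with probability at most $\lambda_k/L_k=2^{-k}$. So almost every $\kappa$ belongs to some $K_\theta(r)$.

\medskip

Call $\theta$ \emph{bad} if $Y^\theta$ does not satisfy the conclusion of Theorem \ref{T2}. For each bad $\theta$, fix a function $f_\theta$ for which the conclusion fails, and set
$$
\Omega_\theta(r)=\big\{x\in\Omega:\ \exists\kappa\in K_\theta(r),\ \forall n\ge1,\ |S_n(f_\theta)(x)-S_n(g)(\kappa)|\le rb_n\big\}.
$$
We call such a $\kappa$ a \emph{witness} for $x$. The set $\Omega_\theta(r)$ is measurable, being the preimage of a compact subset of $\R^\N$ under $x\mapsto(S_n(f_\theta)(x))_n$. It increases with $r$, and by (\ref{round}) it has positive measure for $r$ large.

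Set $c_k=\sum_{1\le i<k}\gamma_i(p_i-1)/2$. For every $x\in\Omega$, let $d^\theta_k(x)$ be the integer nearest to
$$
\frac1{\gamma_k}\Big(\frac1{\lambda_k}S_{\lambda_k}(f_\theta)(x)-c_k\Big),
$$
rounding down in case of a tie.

\begin{lemma}\label{Lread}
Let $x\in\Omega_\theta(r)$ have witness $\kappa=(\omega,v)$. Let $k\ge r$ and $0\le t<M_k$. If $v_k$ is constant on $[t,t+\lambda_k)$, then $d^\theta_k(T^tx)=v_k(t)$.
\end{lemma}

\proof

Let $i<k$. An $M_i$-interval is contained in an $L_{i+1}$-interval, so $v_{i+1}$ is constant on it. By (\ref{pattern}), $v_i$ takes all its values equally often on such an interval. Hence the average of $v_i$ over $[t,t+\lambda_k)$ is within $2M_ip_i/\lambda_k$ of $(p_i-1)/2$. By (\ref{gam}) and (\ref{lam}),
$$
\Big|\frac1{\lambda_k}S_{\lambda_k}(g)(\sigma^t\kappa)-c_k-\gamma_kv_k(t)\Big|
\le\frac{2M_{k-1}}{\lambda_k}\sum_{1\le i<k}\gamma_ip_i+\sum_{i>k}\gamma_ip_i\le\frac{\gamma_k}5.
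$$
Since $t+\lambda_k\le2M_k$, we also have, by (\ref{lam}),
$$
\frac1{\lambda_k}\big|S_{\lambda_k}(f_\theta)(T^tx)-S_{\lambda_k}(g)(\sigma^t\kappa)\big|\le\frac{2r\,b_{2M_k}}{\lambda_k}\le\frac{\gamma_k}5.
$$
The total error is less than $\gamma_k/2$.
\cqfd

\begin{proposition}\label{Psep}
Let $\theta$ and $\theta'$ be bad and let $r\ge1$. For $k\ge r$ set
$$
A_k=\big\{x\in\Omega_\theta(r)\cap\Omega_{\theta'}(r):\ d^\theta_k(x)=d^{\theta'}_k(x)\big\}.
$$
If $\theta_m\ne\theta'_m$ for some $m\ge k$, then $\mu(A_k)\le6\cdot2^{-k}$.
\end{proposition}

\proof

For $i\ge r$, let $B_i=A_i\smallsetminus A_{i+1}$ if $\theta_i=\theta'_i$, and $B_i=A_i$ otherwise. Then $A_k\subset B_k\cup\dots\cup B_m$. So it is enough to prove that $\mu(B_i)\le3\cdot2^{-i}$.

Let $x\in B_i$, with witnesses $(\omega,v)\in K_\theta(r)$ and $(\omega',v')\in K_{\theta'}(r)$. The functions $v_{i+1}$ and $v'_{i+1}$ are constant on $[0,\lambda_{i+1})$, which contains $[0,M_i)$. By Lemma \ref{Lread}, their values there are $d^\theta_{i+1}(x)$ and $d^{\theta'}_{i+1}(x)$. Hence on $[0,M_i)$ the functions $v_i$ and $v'_i$ are given by (\ref{pattern}) with constant exponents $e$ and $e'$, and the definition of $B_i$ ensures that $e\ne e'$.

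Say $e<e'$. With these exponents, the two formulas define functions on $\Z/M_i\Z$. The second one is constant on consecutive runs of length $L_ip_i^{e'}$. This length is a multiple of the period $L_ip_i^{e+1}$ of the first one, which therefore takes all its values equally often on each run. Consequently $v_i(t)=v'_i(t)$ for exactly $2^{-i}M_i$ values of $t\in[0,M_i)$.

For each of the two witnesses, there are at most $2^{-i}M_i$ values of $t\in[0,M_i)$ for which $[t,t+\lambda_i)$ is not contained in an $L_i$-interval. For all other $t$, Lemma \ref{Lread} shows that $T^tx\in A_i$ implies $v_i(t)=v'_i(t)$. We obtain
$$
S_{M_i}(\ind_{B_i})(x)\le3\cdot2^{-i}M_i\quad\mbox{for every }x\in B_i.
$$
Now the visits to $B_i$ of any orbit segment of length $N$ can be covered by disjoint intervals of length $M_i$, each of which starts with a visit. Thus $S_N(\ind_{B_i})\le3\cdot2^{-i}(N+M_i)$ everywhere. Integrating, dividing by $N$ and letting $N\to\infty$ gives the claim.
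\cqfd

\medskip

To conclude, assume that uncountably many $\theta$ are bad. Then there is an integer $r$ such that $\mu(\Omega_\theta(r))\ge1/r$ for uncountably many of them. Fix $k\ge r$ with $6\cdot2^{-k}<1/(2r)$. Among these $\theta$, uncountably many have the same first $k-1$ coordinates, and we keep only those.

Let $h_\theta$ be equal to $d^\theta_k$ on $\Omega_\theta(r)$ and to $-1$ elsewhere. By Lemma \ref{Lread}, its values on $\Omega_\theta(r)$ lie in $\{0,\dots,p_k-1\}$. Since $L^1(\mu)$ is separable, there are $\theta\ne\theta'$ such that $\mu(h_\theta\ne h_{\theta'})<1/(2r)$. For this pair,
$$
\mu(A_k)\ge\mu(\Omega_\theta(r))-\mu(h_\theta\ne h_{\theta'})>\frac1{2r}>6\cdot2^{-k},
$$
while $\theta_m\ne\theta'_m$ for some $m\ge k$. This contradicts Proposition \ref{Psep}. Hence only countably many $\theta$ are bad, and any other $\theta$ gives the required process.
\cqfd

\small
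\begin{thebibliography}{99}

\bibitem{AW} J. Aaronson and B. Weiss. Distributional limits of positive, ergodic stationary processes and infinite ergodic transformations. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:879--906, 2018.

\bibitem{BD} R. Burton and M. Denker. On the central limit theorem for dynamical systems. {\em Trans. Amer. Math. Soc.}, 302:715--726, 1987.

\bibitem{CKS} N. Chandgotia, Z. Kosloff and S. Sanadhya. Alpern lemma independent of a partition for aperiodic systems. arXiv:2610.17516.

\bibitem{DV} O. Durieu and D. Voln\'y. On sums of indicator functions in dynamical systems. arXiv:0810.2917.

\bibitem{Fel} J. Feldman. New $K$-automorphisms and a problem of Kakutani. {\em Israel J. Math.}, 24:16--38, 1976.

\bibitem{KV1} Z. Kosloff and D. Voln\'y. Local limit theorem in deterministic systems. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58:548--566, 2022.

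\bibitem{KV2} Z. Kosloff and D. Voln\'y. Stable CLT for deterministic systems. arXiv:2211.03448.

\bibitem{KV3} Z. Kosloff and D. Voln\'y. Stable functional CLT for deterministic systems. arXiv:2309.05753.

\bibitem{KV4} Z. Kosloff and D. Voln\'y. Strong invariance principles in deterministic systems. arXiv:2610.22073.

\bibitem{Lac} M. Lacey. On weak convergence in dynamical systems to self-similar processes with spectral representation. {\em Trans. Amer. Math. Soc.}, 328:767--778, 1991.

\bibitem{Lam} J. Lamperti. Semi-stable stochastic processes. {\em Trans. Amer. Math. Soc.}, 104:62--78, 1962.

\bibitem{ORW} D. Ornstein, D. Rudolph and B. Weiss. Equivalence of measure preserving transformations. {\em Mem. Amer. Math. Soc.}, 37(262), 1982.

\bibitem{Sch} K. Schmidt. {\em Cocycles on Ergodic Transformation Groups}. Macmillan of India, Delhi, 1977.

\bibitem{Tho} H. Thorisson. Transforming random elements and shifting random fields. {\em Ann. Probab.}, 24:2057--2064, 1996.

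\bibitem{TW} J.-P. Thouvenot and B. Weiss. Limit laws for ergodic processes. {\em Stoch. Dyn.}, 12(1):1150012, 2012.

\bibitem{V90} D. Voln\'y. On limit theorems and category for dynamical systems. {\em Yokohama Math. J.}, 38:29--35, 1990.

\bibitem{V99} D. Voln\'y. Invariance principles and Gaussian approximation for strictly stationary processes. {\em Trans. Amer. Math. Soc.}, 351:3351--3371, 1999.

\end{thebibliography}

\end{document}
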